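\documentclass[12pt,a4paper]{article}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\newtheorem{assm}[thm]{Assumption}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Hd}{{\mathbb{H}^d}}
\newcommand{\NP}{\mathcal{N}}
\newcommand{\cS}{\mathcal{S}}
\renewcommand{\Pr}{\mathrm{P}}
\newcommand{\Est}{\mathrm{E}}
\newcommand{\pc}{p_{\mathrm c}}
\newcommand{\pu}{p_{\mathrm u}}
\newcommand{\conn}{\leftrightarrow}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}

\title{A short proof that ends of percolation clusters\\ in $\Hd$ have one-point boundaries}
\author{Claude}
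\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Take Bernoulli bond percolation on a graph embedded in $\Hd$ on which isometries act transitively. Let $p_0$ be the threshold above which some fixed point at infinity has a positive chance of being a limit point of the cluster of a given vertex. Czajkowski proved that for $p<p_0$, almost surely, each end of each cluster has exactly one boundary point. We give a short self-contained proof. It rests on one inequality, obtained by the method of Duminil-Copin and Tassion, and on the Borel--Cantelli lemma in the Poincar\'e ball.
\end{abstract}

\section{Introduction}

In \emph{Bernoulli bond percolation} with parameter $p$, the edges of a graph are independently \emph{open} with probability $p$ and \emph{closed} otherwise. We write $\Pr_p$ and $\Est_p$ for probability and expectation. The components formed by the vertices and the open edges are the \emph{clusters}. The event that an open path, possibly of length zero, leads from a vertex $v$ to a set $A$ is denoted by $v\conn A$.

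\begin{df}
The threshold $\pc$ is the infimum of the parameters at which an infinite cluster a.s.\ exists. The threshold $\pu$ is the infimum of those at which there is a.s.\ exactly one.
\end{df}

Benjamini and Schramm \cite{BS96} conjectured that $\pc<\pu$ on non-amenable quasi-transitive graphs. They proved it for transitive planar graphs with one end \cite{BS01}, Hutchcroft proved it for Gromov hyperbolic graphs \cite{Hut}, and a recent preprint \cite{OAI} announces the general case. For a graph drawn in hyperbolic space, one may go on to ask how the infinite clusters approach infinity. Czajkowski studied this question for tilings of $\mathbb{H}^2$ in \cite{Cz11} and for graphs in $\Hd$ in \cite{Cz}. This note gives a simpler proof of the main theorem of \cite{Cz}.

\subsection{Ends and their boundaries}

Let $d\ge2$. We identify $\Hd$ with the open unit ball of $\mathbb{R}^d$ (the Poincar\'e model), and its set of points at infinity $\partial\Hd$ with the unit sphere.

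\begin{df}
Let $C\subseteq\Hd$. Its \emph{boundary} $\partial C$ is the set of limit points of $C$ in $\partial\Hd$. An \emph{end} $e$ of $C$ selects, for each compact $K\subseteq\Hd$, a component $e(K)$ of $C\setminus K$, so that $e(K')\subseteq e(K)$ whenever $K\subseteq K'$. The \emph{boundary of the end} is
\[
\partial e=\bigcap_{K}\partial e(K).
\]
\end{df}

We apply these notions to clusters, viewing a cluster as the union of its vertices and edges.

\subsection{The graph and the threshold $p_0$}

\begin{assm}\label{assm}
From now on, $G$ is a connected simple graph embedded in $\Hd$ with geodesic segments as edges. Each compact subset of $\Hd$ meets finitely many of its vertices and edges. Some group of isometries of $\Hd$ acts on $G$ by automorphisms, transitively on the vertices. We fix a vertex $o$.
\end{assm}

\begin{df}
Write $C(v)$ for the cluster of a vertex $v$, and set
\[
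\NP=\{p\in[0,1]:\Pr_p(x\in\partial C(o))=0\text{ for every }x\in\partial\Hd\},\qquad p_0=\sup\NP .
\]
\end{df}

\begin{thm}[Czajkowski \cite{Cz}]\label{main}
If $G$ satisfies Assumption \ref{assm} and $0\le p<p_0$, then $\Pr_p$-a.s.\ the boundary of every end of every cluster is a single point.
\end{thm}

Section \ref{secdef} collects the geometry we need. Section \ref{secdecay} states an exponential decay estimate and deduces that clusters near the sphere are small. Theorem \ref{main} follows in Section \ref{secmain}, and the estimate is proved in Section \ref{secproof}.

\subsection{Remarks on the sources of the argument}

The outline comes from \cite{Cz}. A compactness argument shows that a cluster is rarely much larger than the height of its starting vertex. This is upgraded to exponential decay for paths that stay low, and one then sums over the possible highest vertices.

In \cite{Cz} the upgrade is a long adaptation of Menshikov's method \cite{Men}. Here it is Lemma \ref{half}. The two steps in the proof of that lemma are due to Duminil-Copin and Tassion \cite{DT}, and the first goes back to Hammersley \cite{Ham}. We chain them into one inequality that involves neither symmetry nor a critical point. This is needed because the graphs we apply it to are in general not transitive, and they have infinite clusters as soon as $p>\pc$. For transitive graphs, Vanneuville \cite{Van} obtained an estimate in a similar spirit by couplings. No result of these papers is assumed below.

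\section{Definitions: percolation near the sphere at infinity}\label{secdef}

Place $o$ at the centre of the ball. The norm $|\cdot|$, diameters and the closed balls $B(x,r)$ are Euclidean, while $\dist$ is the hyperbolic distance.

\begin{df}
The \emph{height} of $x\in\Hd$ is $h(x)=1-|x|^2$. For $t>0$, let $G_t$ be the subgraph of $G$ induced by the vertices of height at most $t$. For a vertex $v$ of $G_t$, let $C_t(v)$ be the set of vertices joined to $v$ by open paths in $G_t$.
\end{df}

Only finitely many vertices and edges of $G$ are missing from $G_t$. We shall use the distance formula (see \cite[Section 4.5]{Rat})
\begin{equation}\label{dist}
\sinh\frac{\dist(x,y)}{2}=\frac{|x-y|}{\sqrt{h(x)h(y)}}
\end{equation}
through three classical consequences.

\begin{lem}\label{geom}
\leavevmode
\begin{enumerate}
\item[(a)] There is $\ell>0$ such that $|x-y|\le\ell\sqrt{h(x)h(y)}$ for any points $x,y$ on a common edge.
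\item[(b)] The sum of $h(v)^d$ over all vertices $v$ is finite.
\item[(c)] Let $\gamma$ be an isometry of $\Hd$, and put $v=\gamma(o)$ and $a=\gamma^{-1}(o)$. Then $h(a)=h(v)$, and
\[
|\gamma(z)-v|\cdot|z-a|\le h(v)\qquad\text{for all }z\in\Hd .
\]
\end{enumerate}
\end{lem}

\begin{proof}
(a) By Assumption \ref{assm}, the edges have bounded hyperbolic length. Apply \eqref{dist}.

(b) By Assumption \ref{assm}, hyperbolic balls of a small fixed radius around the vertices are disjoint. A hyperbolic ball of radius $n$ has volume $O(e^{(d-1)n})$, so it contains $O(e^{(d-1)n})$ vertices. By \eqref{dist}, $h(v)=\cosh^{-2}(\dist(o,v)/2)\le4e^{-\dist(o,v)}$. Hence the vertices with $n-1\le\dist(o,v)<n$ contribute $O(e^{-n})$ to the sum.

(c) Put $w=\gamma(z)$. The isometry sends $(o,a,z)$ to $(v,o,w)$. Thus $\dist(o,a)=\dist(v,o)$, which gives $h(a)=h(v)$, and \eqref{dist} yields
\[
\frac{|w-v|}{\sqrt{h(w)h(v)}}=\frac{|z|}{\sqrt{h(z)}},\qquad
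\frac{|z-a|}{\sqrt{h(z)h(a)}}=\frac{|w|}{\sqrt{h(w)}} .
\]
Multiplying, we get $|w-v|\,|z-a|=|z|\,|w|\,h(v)\le h(v)$.
\end{proof}

\section{Exponential decay of the cluster radius}\label{secdecay}

The following estimate is proved in Section \ref{secproof}.

\begin{thm}\label{decay}
For each $p<p_0$ there is $M>0$ such that, for all $t>0$, all vertices $v$ of $G_t$ and all integers $n\ge0$,
\[
\Pr_p\bigl(C_t(v)\not\subseteq B(v,Mtn)\bigr)\le2^{-n}.
\]
\end{thm}

It controls all the clusters of $G_t$ at once.

\begin{lem}\label{small}
Let $p<p_0$. Then $\Pr_p$-a.s., as $t\to0$, the sets $C_t(v)$ have diameter $O(t\log(1/t))$, uniformly over the vertices $v$ of $G_t$.
\end{lem}

\begin{proof}
Put $n(v)=\lceil d\log_2(1/h(v))\rceil$, and call a vertex $v$ \emph{bad} if
\[
C_{h(v)}(v)\not\subseteq B\bigl(v,Mh(v)n(v)\bigr).
\]
By Theorem \ref{decay}, this has probability at most $h(v)^d$. By Lemma \ref{geom}(b) and the Borel--Cantelli lemma, a.s.\ there are finitely many bad vertices. So for small $t$ none of them lies in $G_t$.

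Any cluster of $G_t$ has a highest vertex $v$, and its vertex set is then $C_{h(v)}(v)$. If $v$ is not bad, this set has diameter at most $2Mh(v)n(v)$. Since $h(v)\le t$, that is $O(t\log(1/t))$.
\end{proof}

\section{Shrinking clusters---proof of the main theorem}\label{secmain}

\begin{proof}[Proof of Theorem \ref{main}]
Fix a configuration for which Lemma \ref{small} holds, and let $e$ be an end of a cluster $C$.

No set $e(K)$ lies in a compact $K'\subseteq\Hd$, because it contains $e(K\cup K')$. So the compact sets $\partial e(K)$ are non-empty. They decrease as $K$ grows, whence $\partial e\ne\emptyset$.

Let $K_t$ be the compact union of the vertices and edges of $G$ missing from $G_t$. The set $C\setminus K_t$ is covered by the clusters of $G_t$, which form a locally finite family of disjoint closed sets. Being connected, $e(K_t)$ lies in one of them, say $D$. Thus $\partial e\subseteq\partial D$. By Lemma \ref{geom}(a), every $x\in D$ is within $\ell\sqrt{h(x)}$ of a vertex of $D$, so every point of $\partial D$ is a limit of vertices of $D$. Lemma \ref{small} now gives $\diam\partial e=O(t\log(1/t))$. Letting $t\to0$ shows that $\partial e$ is a single point.
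\end{proof}

\section{Proof of the exponential decay}\label{secproof}

The definition of $\NP$ enters only through the next lemma.

\begin{lem}\label{tight}
For $q\in\NP$ and $\varepsilon>0$ there is $R>0$ such that every vertex $v$ satisfies
\[
\Pr_q\bigl(C(v)\not\subseteq B(v,Rh(v))\bigr)\le\varepsilon .
\]
\end{lem}

\begin{proof}
Otherwise, for each integer $k\ge1$, the inequality with $R=k$ fails at some vertex $v_k$. As $\Hd$ has diameter $2$, this forces $h(v_k)<2/k$. Choose isometries $\gamma_k$ preserving $G$ with $\gamma_k(o)=v_k$, and put $a_k=\gamma_k^{-1}(o)$. Since $h(a_k)=h(v_k)\to0$, the points $a_k$ converge along a subsequence to some $x\in\partial\Hd$.

The set $\gamma_k(C(o))$ has the same law as $C(v_k)$. By Lemma \ref{geom}(c), $|\gamma_k(z)-v_k|>kh(v_k)$ implies $|z-a_k|<1/k$. So $C(o)$ meets $B(a_k,1/k)$ with probability at least $\varepsilon$, for each $k$. By Fatou's lemma, with probability at least $\varepsilon$ it does so for infinitely many $k$ in the subsequence, and then $x\in\partial C(o)$. This contradicts $q\in\NP$.
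\end{proof}

We recall Russo's formula \cite[Theorem (2.25)]{Grim}. Let $A$ be an event on a finite graph that is \emph{increasing}, i.e.\ preserved by opening edges. An edge is \emph{pivotal} if switching its state changes whether $A$ occurs. Then, for $0<s<1$, the derivative $\frac{\mathrm d}{\mathrm ds}\Pr_s(A)$ equals the $\Pr_s$-expected number of pivotal edges.

\begin{lem}\label{half}
Let $0\le p<q\le1$. In any countable graph, let $W$ and $Z$ be disjoint sets of vertices, let $v\in W$, and let $W^+$ consist of the vertices of $W$ and their neighbours. If $\Pr_q(v\conn W^c)\le(q-p)/3$, then
\[
\Pr_p(v\conn Z)\le\frac12\sup_{y\in W^+}\Pr_p(y\conn Z).
\]
\end{lem}

\begin{proof}
Restricting to a finite subgraph containing $v$ preserves the hypothesis and does not increase the right-hand side. The left-hand side is the supremum of its values on such subgraphs. So we may assume that the graph is finite. Put $m=\max_{y\in W^+}\Pr_p(y\conn Z)$ and $\theta(s)=\Pr_s(v\conn W^c)$.

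For a set $S$ with $v\in S\subseteq W$, let $D_S$ be the set of vertices joined to $v$ by open paths inside $S$. Let $N_S$ be the number of edges, open or closed, from $D_S$ to $S^c$. It is an increasing function of the states of the edges with both endpoints in $S$.

\emph{Step 1.} An open path from $v$ to $Z$ leaves $D_S$ for the last time along one of these $N_S$ edges. It then runs from the outer endpoint $y\in W^+$ of that edge to $Z$ without touching $D_S$. The event $\{D_S=D\}$ depends only on the edges touching $D$. So, conditionally on it, each such $y$ is joined to $Z$ off $D$ with probability at most $m$. A union bound and monotonicity give
\begin{equation}\label{exit}
\Pr_p(v\conn Z)\le m\,\Est_p[N_S]\le m\,\Est_s[N_S]\qquad\text{for }p\le s\le 1.
\end{equation}

\emph{Step 2.} Let $\cS\subseteq W$ be the random set of vertices not joined to $W^c$ by an open path. When $\cS=S$ and $v\in S$, all the $N_S$ edges are pivotal for $\{v\conn W^c\}$. The event $\{\cS=S\}$ says that the edges between $S$ and $S^c$ are closed and that each vertex of $S^c$ is joined to $W^c$ inside $S^c$. It is therefore independent of $N_S$. For $p<s<q$, Russo's formula and \eqref{exit} yield
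\[
m\,\theta'(s)\ge\sum_{S:\,v\in S\subseteq W}\Pr_s(\cS=S)\,m\,\Est_s[N_S]\ge(1-\theta(s))\,\Pr_p(v\conn Z)\ge\frac23\,\Pr_p(v\conn Z),
\]
because $\theta(s)\le\theta(q)\le1/3$. Integrating over $[p,q]$, we obtain
\[
\frac23(q-p)\,\Pr_p(v\conn Z)\le m\,\theta(q)\le\frac13(q-p)\,m .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{decay}]
Choose $q\in\NP$ with $q>p$. Take $R$ from Lemma \ref{tight} with $\varepsilon=(q-p)/3$, and set $M=R+\ell$. Fix $t$. We use induction on $n$, for all vertices of $G_t$ simultaneously. The case $n=0$ is trivial.

Let $n\ge1$. In the graph $G_t$, let $W$ be the set of vertices in $B(v,Rt)$, and let $Z$ be the set of vertices outside $B(v,Mtn)$. Since $h(v)\le t$, the choice of $R$ gives the hypothesis of Lemma \ref{half}. By Lemma \ref{geom}(a), neighbours in $G_t$ are at most $\ell t$ apart, so $W^+\subseteq B(v,Mt)$. Hence, for $y\in W^+$, the event $y\conn Z$ in $G_t$ implies $C_t(y)\not\subseteq B(y,Mt(n-1))$. By induction it has $\Pr_p$-probability at most $2^{-(n-1)}$. Lemma \ref{half} then gives $\Pr_p(v\conn Z\text{ in }G_t)\le2^{-n}$, as required.
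\end{proof}

\begin{rem}
We close by listing how this proof differs from the one in the preprint version of \cite{Cz}.
\begin{enumerate}
\item Lemma \ref{half} gives exponential decay in a single induction. It replaces the analysis of the chain of pivotal edges, the BK inequality, the comparison with a renewal process, Wald's equation and the two-stage bootstrap of a functional inequality.
\item We work with one copy of $G$ in the ball, instead of a family of isometric copies in the half-space. Lemma \ref{geom}(c) then gives uniformity in the starting vertex, without the semicontinuity argument on the orthogonal group.
\item The convergence of $\sum_v h(v)^d$ replaces the dyadic tessellation and the final rescaling. It also gives the rate $t\log(1/t)$ in Lemma \ref{small}.
\end{enumerate}
\end{rem}

\end{document}
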